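# A complete measurement of timelike Compton scattering with unpolarised photons in fixed-target ultraperipheral collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the timelike Compton amplitude is fixed by exclusive lepton-pair production in ultraperipheral collisions on a polarised proton target. We derive the cross section in closed form for an arbitrary Compton tensor, keeping the momentum transfer and all masses. We prove that unpolarised photons and a transversely polarised target generically determine all twelve complex Compton amplitudes uniquely. No twist expansion or model of the generalised parton distributions is used, and neither the photon flux nor the luminosity has to be known. With longitudinal polarisation as well, the twelve imaginary parts follow from linear equations. We also show that an unpolarised target, a longitudinally polarised target, or the interference with the Bethe-Heitler process alone is never sufficient.

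## 1 Introduction

Exclusive lepton-pair production in ultraperipheral collisions (UPCs) has been measured at RHIC [1] and at the LHC [2]. The LHC beams can also be used on a fixed target [3], and the LHCspin project foresees a transversely polarised hydrogen target [4]. The dominant mechanism is the Bethe-Heitler (BH) process. It interferes with timelike Compton scattering (TCS) [5], which probes the generalised parton distributions (GPDs) and was first measured by CLAS [6].

Following a study of the collider mode [7], Lansberg, Szymanowski and Wagner showed that this interference reaches about 10% of the BH term in fixed-target UPCs [8]. Their observable gives one real number at each kinematic point,

$$
\mathrm{Re}\Big[F_1\mathcal H-\eta(F_1+F_2)\tilde{\mathcal H}-\frac{t}{4M^2}F_2\,\mathcal E\Big],\tag{1}
$$

up to power corrections. Further combinations of the four leading-twist Compton form factors (CFFs) are accessible with polarised photons [5,9] or polarised targets [10,11]. Exact kinematics has been implemented numerically [10,12], and the transverse target asymmetry is known analytically at vanishing transverse momentum [11]. Recent work treats the deuteron [13] and uses TCS to test amplitudes fitted to spacelike data [14].

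The full TCS amplitude contains 24 real numbers, and to our knowledge no set of TCS observables has been shown to fix them. For the spacelike process, complete measurements have been discussed with polarised electrons and positrons on polarised targets [15]. The photons from an unpolarised ion, however, have no circular polarisation.

Here we show that photon polarisation is unnecessary. We use the transversity basis familiar from complete experiments in meson photoproduction [16]. The lepton polar angle plays the role that the beam energy has in Rosenbluth-type separations of the spacelike process [17]. Our uniqueness proof is a dimension count of the kind used in phase retrieval [18].

Section 2 defines the amplitudes. Section 3 gives the cross section and separates its terms. Section 4 proves the completeness of the measurement and discusses its limits. We conclude in section 5, and the appendices contain the algebra.

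## 2 Ultraperipheral collisions on a polarised fixed target

### 2.1 Generalities

We consider an ion beam on a hydrogen target, with the ion as the photon emitter. As in [8], we work at lowest order in QED and in the equivalent-photon approximation [19]. The photon is thus real, collinear to the beam and unpolarised. The form factors $F_{1,2}(t)$ and the degree of target polarisation are taken as known.

The reaction is $\gamma(k)\,p(p)\to\ell^-(l)\,\ell^+(l')\,p(p')$, with $Q^2=(l+l')^2$, $\Delta=p-p'$, $t=\Delta^2$ and $s=(k+p)^2$. The proton and lepton masses are $M$ and $m$.

We use the pair rest frame, with $z$ along the photon and $x$ along the transverse momentum of the proton. The $\ell^-$ velocity is $\mathbf v=(u_x,u_y,w)=\beta(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, and $u^2=u_x^2+u_y^2$. We define

$$
\mu=\frac{4m^2}{Q^2},\quad D=1-w^2=\mu+u^2,\quad \delta=\frac{\sqrt{-t}}{Q},\quad \kappa=\frac{2}{1+\delta^2},\quad \lambda=\kappa-1,\quad \lambda'=\lambda+\kappa\mu,
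$$

$$
\tau=\frac{-t}{4M^2},\qquad \eta=\frac{Q^2-t}{2(s-M^2)-Q^2+t},\qquad \cosh\psi=\frac{\sqrt{-t}}{\eta\sqrt{4M^2-t}} .\tag{2}
$$

Note that $1-\lambda=\kappa\delta^2>0$. Except in one limit considered in section 3.3, we assume that the pair has nonzero transverse momentum, which means $\psi>0$. We also assume that the Sachs form factors $G_E=F_1-\tau F_2$ and $G_M=F_1+F_2$ do not vanish.

### 2.2 Proton current and Compton amplitudes

Hadronic amplitudes are $2\times2$ matrices acting on the Breit-frame Pauli spinors. We diagonalise $\sigma_y$, with phases such that $-i\sigma_x=\Sigma\equiv\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. A bar denotes complex conjugation.

In the gauge $k\cdot\mathsf J=0$, the proton current is (appendix A)

$$
\mathsf J_x=\mathrm{diag}(J,\bar J),\qquad \mathsf J_y=g\Sigma,\qquad \mathsf J_z=\mathrm{diag}(L,\bar L),
$$

$$
J=g_E\sinh\psi+ig\cosh\psi,\qquad L=\delta\,(g_E\cosh\psi+ig\sinh\psi),\tag{3}
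$$

with $g_E=2MG_E$ and $g=\sqrt{-t}\,G_M$. Our assumptions give

$$
|J|^2-g^2=(g_E^2+g^2)\sinh^2\psi\neq0,\qquad \nu\equiv\mathrm{Im}(\bar JL)=-\delta g_Eg\neq0 .\tag{4}
$$

Let $T_{ia}$ be the Compton amplitude for an incoming polarisation $a=x,y$ and an outgoing polarisation $i=x,y,z$. Its normalisation is fixed in eq. (B.2). Reflection in the $xz$ plane implies that $T_{ia}$ commutes with $\sigma_y$ if it has an even number of $y$ indices, and anticommutes otherwise. Its most general form is therefore

$$
\begin{aligned}
T_{xx}^\dagger&=\mathrm{diag}(A_+,\bar A_-),& T_{yy}^\dagger&=\mathrm{diag}(B_+,\bar B_-),& T_{zx}^\dagger&=\mathrm{diag}(C_+,\bar C_-),\\
T_{xy}^\dagger&=\mathrm{diag}(P_+,\bar P_-)\Sigma,& T_{yx}^\dagger&=\mathrm{diag}(R_+,\bar R_-)\Sigma,& T_{zy}^\dagger&=\mathrm{diag}(S_+,\bar S_-)\Sigma .
\end{aligned}\tag{5}
$$

The twelve complex amplitudes form two lists $f_\pm=(A,B,C,P,R,S)_\pm$. We also group each list into three two-component vectors,

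$$
X=(A,P),\qquad Y=(-R,B),\qquad Z=(C,S),
$$

for which a dot denotes the product without conjugation.

Finally we write $f_\pm=f_{\rm R}\mp if_{\rm I}$. Then $f_{\rm R}$ and $f_{\rm I}$ contain respectively the twelve real and the twelve imaginary parts of the coefficients of $T_{ia}$ in the basis $\{1,i\boldsymbol\sigma\}$. At leading twist these reduce to the real and imaginary parts of the CFFs (appendix D).

## 3 Lepton-pair production: angular and spin dependence

### 3.1 Exact cross section

For a target polarisation vector $\boldsymbol\zeta$, the calculation of appendix B gives

$$
\frac{d\sigma^{\gamma p}}{dQ^2\,dt\,d\Omega}=\frac{\alpha_{\rm em}^3\beta}{4\pi(s-M^2)^2t^2}\Big[\frac{1+\zeta_y}{2}W_++\frac{1-\zeta_y}{2}W_-+\mathrm{Im}\big((\zeta_x-i\zeta_z)W_0\big)\Big],\tag{6}
$$

where

$$
\begin{aligned}
W_\pm={}&\frac{\mathcal B}{D^2}+\frac2D\,\mathrm{Re}\Big[u_xc_1+Du_xc_2+\kappa u_xu_y^2c_3+w\big(u_x^2c_4+u_y^2c_5+\mu c_6\big)\Big](f_\pm)\\
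&+(1-u_x^2)|X_\pm|^2+(1-u_y^2)|Y_\pm|^2+D|Z_\pm|^2-2u_xw\,\mathrm{Re}(\bar X_\pm\!\cdot Z_\pm),\\[4pt]
W_0={}&\frac{u_y}{D}\Big[d_1+Dd_2-\kappa u_x^2d_3-\kappa u_xw\,d_4\Big](f_+-f_-)\\
&-u_xu_y\,(X_+\!\cdot Y_--X_-\!\cdot Y_+)-u_yw\,(Z_+\!\cdot Y_--Z_-\!\cdot Y_+).
\end{aligned}\tag{7}
$$

The interference is described by ten linear forms,

$$
\begin{aligned}
c_1&=(\lambda'A+B)J+g(P-\lambda R), & d_1&=g(A+\lambda'B)+(\lambda P-R)\bar J,\\
c_2&=\kappa CL-\lambda AJ-gP, & d_2&=\kappa S\bar L+R\bar J-\lambda gB,\\
c_3&=(A-B)J+g(P+R), & d_3&=g(A-B)+(P+R)\bar J,\\
c_4&=-\lambda CJ-gS-\kappa AL, & d_4&=gC+S\bar J+(P+R)\bar L,\\
c_5&=CJ+\lambda gS-\kappa BL, & c_6&=CJ-gS .
\end{aligned}\tag{8}
$$

The BH term is independent of the target spin and reads

$$
\begin{aligned}
\mathcal B={}&\big[D(\lambda^2+w^2)+\mu(1-\lambda^2)\big](|J|^2+g^2)+\big[D(1-\lambda^2)+\mu\kappa^2\big](u_x^2|J|^2+u_y^2g^2)\\
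&+2\kappa(\mu\kappa-\lambda D)\,u_xw\,\mathrm{Re}(\bar JL)+\kappa^2Du^2|L|^2 .
\end{aligned}\tag{9}
$$

### 3.2 Separation of the three contributions

At fixed $s$, $t$, $Q^2$ and $\boldsymbol\zeta$, the UPC event rate is the bracket in eq. (6) times a factor $\mathcal N$. This factor contains the flux and the luminosity and does not depend on the lepton angles.

The angular functions in eq. (7) are linearly independent, for three reasons.

- The interference terms are odd under $\mathbf v\to-\mathbf v$, and all other terms are even. For $m>0$, the ten interference numerators are a basis of the odd polynomials of degree at most three on the sphere. For $m=0$, the term with $c_6$ drops out.
- The six TCS functions are the entries of $\delta_{ij}-v_iv_j$, and are independent on the sphere.
- The $\cos2\phi$ harmonic of any combination of the TCS functions is a constant times $u^2\cos2\phi$. That of the BH term is not, since it equals
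$$
\tfrac12\kappa^2(|J|^2-g^2)\Big(\frac{\delta^2}{D}+\frac{\mu}{D^2}\Big)u^2\cos2\phi .
$$

These functions are analytic, so they remain independent in any open angular window. Their Gram matrix in that window is invertible, and its inverse gives weights that project out each coefficient. The coefficient of $\mathcal B/D^2$ is $\mathcal N$. **All the other coefficients are therefore measured in absolute normalisation, without knowledge of the flux or the luminosity.**

For a target polarised transversely to the beam, $\zeta_x+i\zeta_z$ is a real multiple of a known phase $\omega$, given in eq. (A.2). The dependence on the azimuth of the spin separates $W_+$, $W_-$ and $\mathrm{Im}(\bar\omega W_0)$. One obtains sixteen linear observables (fourteen for $m=0$),

$$
\mathrm{Re}\,c_n(f_\pm),\qquad \mathrm{Im}\big[\bar\omega\,d_n(f_+-f_-)\big],\tag{10}
$$

and ten quadratic ones,

$$
|X_\pm|^2,\quad |Y_\pm|^2,\quad |Z_\pm|^2,\quad \mathrm{Re}(\bar X_\pm\!\cdot Z_\pm),\tag{11a}
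$$

$$
\mathrm{Im}\big[\bar\omega(X_+\!\cdot Y_--X_-\!\cdot Y_+)\big],\qquad \mathrm{Im}\big[\bar\omega(Z_+\!\cdot Y_--Z_-\!\cdot Y_+)\big].\tag{11b}
$$

Longitudinal polarisation replaces $\omega$ by $i\omega$. With both orientations, $W_0$ is known completely.

### 3.3 Known limits

Photon-helicity conservation means $B=A$, $R=-P$ and $C=S=0$. At leading power one also has $\lambda\to1$, $\mu\to0$ and $L\to0$, so that

$$
\frac{W_++W_-}{2}=(1+\cos^2\theta)\Big[\frac{|J|^2+g^2}{\sin^2\theta}+\frac{2\cos\phi}{\sin\theta}\,\mathrm{Re}(A_{\rm R}J+gP_{\rm R})+|X_{\rm R}|^2+|X_{\rm I}|^2\Big].\tag{12}
$$

With appendix D, the first two terms are the BH and interference cross sections used in [8].

For helicity-conserving amplitudes at $\psi=0$ and $m=0$, but at finite $t/Q^2$, the interference part of $W_0$ becomes

$$
\frac{u_y}{D}\big[g(1+\lambda w^2)A+(\lambda+w^2)\bar JP\big](f_+-f_-).
$$

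This reproduces the two angular functions in eqs. (26)–(28) of [11].

## 4 Timelike Compton amplitudes from the lepton-pair distribution

We call an amplitude *generic* if it lies outside a fixed proper algebraic subset of the 24-dimensional real space of amplitudes. Such a subset has measure zero. We define $G_\perp=G_E-\tau F_2/\eta$ and consider the kinematic condition

$$
G_\perp\neq0,\qquad \Big(1-\frac t{Q^2}\Big)\Big(1+\frac{2m^2}{t}\Big)G_\perp^2\neq F_1^2+\tau F_2^2 .\tag{13}
$$

For given $Q^2$ and $t$ with $F_2\neq0$, it excludes at most three values of $\eta$. Our results are the following.

1. **For $m>0$ and under condition (13), the distribution on a transversely polarised target determines a generic amplitude uniquely.** No other set of twelve complex amplitudes gives the same data.
2. Under condition (13), the 24 observables that survive at $m=0$ have a nonzero Jacobian at a generic amplitude. The lepton mass is needed at most to remove a finite ambiguity.
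3. With both target orientations, generic uniqueness holds for all $m\ge0$ without condition (13). For $m>0$, the interference determines all twelve imaginary parts linearly, for every amplitude.

### 4.1 What the interference leaves undetermined

Let $K$ be the real vector space of lists $f$ for which all the measured $\mathrm{Re}\,c_n(f)$ vanish. Let $K_0\subset K$ be the subspace on which the measured components of the $d_n$ vanish as well. Two amplitudes have the same interference exactly when their difference belongs to

$$
\mathcal K=\{(h_+,h_-):\ h_\pm\in K,\ h_+-h_-\in K_0\}.
$$

Since $\nu\ne0$, a complex number $A$ is fixed by $\mathrm{Re}(AJ)$ and $\mathrm{Re}(AL)$. We set

$$
x_1=\mathrm{Re}(AJ),\quad x_2=g\,\mathrm{Re}P,\quad z_1=\mathrm{Re}(CJ),\quad z_2=g\,\mathrm{Re}S .
$$

The equations $\mathrm{Re}\,c_1=\dots=\mathrm{Re}\,c_5=0$ then read

$$
\begin{gathered}
\kappa\,\mathrm{Re}(CL)=\lambda x_1+x_2,\qquad \kappa\,\mathrm{Re}(AL)=-\lambda z_1-z_2,\qquad \kappa\,\mathrm{Re}(BL)=z_1+\lambda z_2,\\
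\mathrm{Re}(BJ)=x_1+x_2+g\,\mathrm{Re}R,\qquad (\lambda-1)\,g\,\mathrm{Re}R=(1+\lambda')x_1+2x_2 .
\end{gathered}\tag{14}
$$

Thus $x_{1,2}$, $z_{1,2}$, $\mathrm{Im}P$, $\mathrm{Im}R$ and $\mathrm{Im}S$ are coordinates on $K$ for $m=0$. For $m>0$, $c_6$ adds the relation $z_1=z_2$. Hence $\dim K=7$ for $m=0$ and $\dim K=6$ for $m>0$.

Let $K_4\subset K$ be the four-dimensional subspace $x_1=x_2=0$, $z_1=z_2$. In appendix C we show two facts.

- **(a)** For a transverse target and under condition (13), $K_0\cap K_4=\{0\}$. In particular, $\dim K_0\le2$ for $m>0$.
- **(b)** With both orientations, $K_0=\{0\}$ for $m>0$, and $\dim K_0\le1$ for $m=0$.

In the situations of results 1 and 3 we therefore have

$$
\dim K_0\le2,\qquad \dim\mathcal K=\dim K+\dim K_0\le8 .\tag{15}
$$

### 4.2 Uniqueness

We now prove that eq. (15) implies generic uniqueness. Let $q(f)$ denote the ten quadratic forms (11), and $q(\cdot,\cdot)$ the associated symmetric bilinear map. Here $f$ and $h$ stand for pairs of lists. A second solution $f+h$ requires

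$$
h\in\mathcal K\setminus\{0\},\qquad 2q(h,f)=-q(h).\tag{16}
$$

For fixed $h$, this confines $f$ to an affine subspace of codimension $\mathrm{rk}(h)$, the rank of the differential of $q$ at $h$.

It suffices to divide $\mathcal K\setminus\{0\}$ into finitely many semialgebraic pieces, each of dimension smaller than the least rank on it. The pairs $(h,f)$ solving eq. (16) then form a set of dimension at most 23. Projection does not increase dimension, and a semialgebraic set has the dimension of its Zariski closure [20]. The ambiguous $f$ therefore lie in a proper algebraic subset.

*The rank.* We view the vectors $X,Y,Z$ of $h_\pm$ as elements of $\mathbb R^4$. The four forms (11a) with a given sign have a differential of rank $r_\pm=r(h_\pm)$. This rank is 3, 2 or 0 according to whether $X$ and $Z$ span a plane, span a line or both vanish, plus 1 if $Y\ne0$.

With $\hat Y=i\omega\bar Y$ and the real scalar product, the forms (11b) are

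$$
\langle X_+,\hat Y_-\rangle-\langle X_-,\hat Y_+\rangle,\qquad \langle Z_+,\hat Y_-\rangle-\langle Z_-,\hat Y_+\rangle .
$$

Suppose that a combination of them with coefficients $(\xi_1,\xi_2)\ne0$ has a gradient in the span of the gradients of (11a). The components along $Y_\mp$ and along $X_\pm,Z_\pm$ then give

$$
\xi_1X_\pm+\xi_2Z_\pm\in\mathbb R\hat Y_\mp,\qquad \hat Y_\mp\in\mathrm{span}_{\mathbb R}(X_\pm,Z_\pm).
$$

Besides the obvious bound $\mathrm{rk}\ge r_++r_-$, we obtain

$$
\mathrm{rk}\ge r_++r_-+1\quad\text{unless } X_\pm,Z_\pm\in\mathbb R\hat Y_\mp \text{ for both signs},\tag{17}
$$

$$
\mathrm{rk}= r_++r_-+2\quad\text{if } X_+=Z_+=0 \text{ and } Y_-\ne0 .\tag{18}
$$

*The dimensions.* The subset of $K$ with a given $r\le3$ has codimension at least $6-r$. This follows from eq. (14):

- If $Y=0$, then $\mathrm{Im}R=0$, $x_1+x_2=0$ and $z_1+\lambda z_2=0$. The codimension is at least 3.
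- Suppose that $X$ and $Z$ are linearly dependent. Apply to both the two real functionals that take $(A,P)$ to $\mathrm{Re}(\lambda AJ+gP)$ and $\kappa\,\mathrm{Re}(AL)$. The resulting determinant is $(\lambda x_1+x_2)^2+(\lambda z_1+z_2)^2$, so both brackets vanish. In addition $x_1\mathrm{Im}S=z_1\mathrm{Im}P$. The codimension is at least 3.
- If $r=2$, the vectors $X$ and $Z$ are dependent and $\mathrm{Im}R=0$. The codimension is at least 4.
- If $r=1$, then $X=Z=0$ and the codimension is at least 5. If $r=0$, it is at least 6.

*The comparison.* We divide $\mathcal K\setminus\{0\}$ according to $(r_+,r_-)$ and take $r_+\le r_-$ by symmetry. Since $h_-\in h_++K_0$, eq. (15) shows that a piece with $r_+\le3$ has dimension at most $r_++2$. The following table covers all cases.

| $(r_+,r_-)$ | dimension at most | rank at least | reason |
|---|---|---|---|
| $(4,4)$ | 8 | 9 | eq. (17), with $X_+,Z_+$ independent |
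| $r_+\le3\le r_-$ | $r_++2$ | $r_++3$ | $\mathrm{rk}\ge r_++r_-$ |
| $(0,2),\ (2,2)$ | $r_++2$ | $r_++3$ | eq. (17), with $Y_+=0$ and $(X_-,Z_-)\ne0$ |
| $(0,1),\ (1,1)$ | $r_++2$ | $r_++3$ | eq. (18) |
| $(1,2)$ | 2 | 3 | $h$ is fixed by $h_+-h_-\in K_0$ |

The last line uses $X_+=Z_+=0$ and $Y_-=0$. In every line the rank exceeds the dimension. This proves result 1 and the first part of result 3.

### 4.3 The role of the lepton mass

For muons at $Q=2$ GeV, $\mu$ is only 1%. It is therefore important that the local inversion does not rely on $c_6$. We discard this form and evaluate the Jacobian of the other 24 observables at

$$
X_\pm=(\bar J,0),\qquad Z_\pm=(\bar L,0),\qquad Y_+=(i,0),\qquad Y_-=(0,B_0),
$$

where $B_0$ is any number with $\mathrm{Im}(B_0J)\ne0$ and $\mathrm{Re}(\bar\omega B_0)\ne0$.

Let $h$ be a null vector, so that $h_\pm$ obey eq. (14). The variations of $|X_\pm|^2$, $|Z_\pm|^2$ and $\mathrm{Re}(\bar X_\pm\cdot Z_\pm)$ are proportional to $x_1$, $\lambda x_1+x_2$ and $z_1-z_2$. Hence $h_\pm\in K_4$, and fact (a) gives $h_+=h_-$.

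In the parametrisation (C.1) of $K_4$, the variations of $|Y_+|^2$ and $|Y_-|^2$ give $R'=0$ and $\xi=0$. Those of (11b) then reduce to $P'\,\mathrm{Re}(\bar\omega B_0)$ and $S'\,\mathrm{Re}(\bar\omega B_0)$. Thus $h=0$.

The Jacobian is a nonzero polynomial in the amplitude, including at $m=0$. A polynomial map of $\mathbb R^{24}$ into itself with this property has finite generic fibres, which proves result 2.

### 4.4 Linear reconstruction with both target orientations

For $m>0$, fact (b) states that the measured $\mathrm{Re}\,c_n(f_+-f_-)$ and $d_n(f_+-f_-)$ determine $f_+-f_-=-2if_{\rm I}$. These are the charge-odd target-spin asymmetries. This completes the proof of result 3.

Once $f_{\rm I}$ is known, the spin-dependent TCS terms are linear in $f_{\rm R}$. They give

$$
\begin{gathered}
\mathrm{Im}(\bar X_{\rm I}\!\cdot X_{\rm R}),\quad \mathrm{Im}(\bar Y_{\rm I}\!\cdot Y_{\rm R}),\quad \mathrm{Im}(\bar Z_{\rm I}\!\cdot Z_{\rm R}),\quad \mathrm{Im}(\bar X_{\rm I}\!\cdot Z_{\rm R}+\bar Z_{\rm I}\!\cdot X_{\rm R}),\\
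X_{\rm R}\!\cdot Y_{\rm I}-X_{\rm I}\!\cdot Y_{\rm R},\qquad Z_{\rm R}\!\cdot Y_{\rm I}-Z_{\rm I}\!\cdot Y_{\rm R}.
\end{gathered}\tag{19}
$$

Together with $\mathrm{Re}\,c_n(f_{\rm R})$, they form a second linear system. Appendix C shows that it has full rank at a helicity-conserving $f_{\rm I}$ whenever

$$
|A_{\rm I}|\ne|P_{\rm I}|,\qquad \mathrm{Re}P_{\rm I}\ne0,\qquad \mathrm{Re}(A_{\rm I}J-gP_{\rm I})\ne0 .\tag{20}
$$

It therefore has full rank for generic $f_{\rm I}$. The reconstruction then consists of two linear inversions. It applies in particular at, and near, every leading-twist amplitude that obeys eq. (20).

### 4.5 What cannot be dispensed with

*Transverse polarisation.* An unpolarised target gives at most $6+4=10$ real numbers. Longitudinal polarisation raises this to 16. Neither can fix 24 unknowns.

*The pure TCS term.* Add arbitrary real multiples of $i\sigma_z$ to $T_{xy}$, $T_{yx}$ and $T_{zy}$. Each $\mathsf J_j$ is a real combination of $1$, $i\sigma_x$ and $i\sigma_y$, so $(i\sigma_z)^\dagger\mathsf J_j$ is anti-Hermitian. The lepton kernel (B.4) has real coefficients. The interference is thus unchanged for every target polarisation, and even for every linear photon polarisation. Without circularly polarised photons, no analysis of the interference alone can be complete.

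*Genericity.* If $f_{\rm I}=0$, all spin asymmetries vanish. Ten observables then remain for the twelve real parts, so exceptional amplitudes do exist.

*Statistics.* Completeness does not imply precision. Eq. (12) has the form of the BH term times $1+a_1\sin\theta\cos\phi+a_2\sin^2\theta$, with $a_2\ge a_1^2/4$. For $a_1=0.1$ and imaginary parts four times larger than the real ones, $a_2$ is about 0.04 or more.

In the window $\pi/4<\theta<3\pi/4$, the BH distribution gives $\sin^2\theta$ a variance of 0.026. With a free normalisation, $N$ events therefore measure $a_2$ to $6.2/\sqrt N$. A five-standard-deviation measurement of $a_2=0.04$ needs about $6\times10^5$ events. This is well above the $6\times10^3$ events per year estimated in [8] for Pb on H, and we do not claim that the full reconstruction is feasible at that luminosity. QED radiative corrections [21] would also have to be included at this accuracy.

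## 5 Conclusion

The azimuthal asymmetry proposed for fixed-target UPCs measures the real part of one combination of CFFs at leading power. We have shown that the same reaction on a transversely polarised target generically determines the entire Compton amplitude. All twelve complex amplitudes are fixed, including their absolute phases and normalisation and including those that flip the photon helicity. The result is exact in $t/Q^2$, $M^2/Q^2$ and $m^2/Q^2$ and makes no assumption about the strong dynamics.

Helicity conservation and the dominance of a particular GPD can therefore be tested instead of assumed. Both the transverse polarisation and the pure TCS term are necessary for this. Since the derivation uses only unpolarised real photons, it also applies to bremsstrahlung beams.

## A Kinematics

The unit vectors $e_L=\sqrt{-t}\,\big(k/(k\cdot\Delta)-\Delta/t\big)$ and $-\Delta/\sqrt{-t}$ are obtained from the $0$ and $z$ axes of the pair frame by a boost along $z$. Since $p+p'$ is orthogonal to $\Delta$,

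$$
\frac{p+p'}{\sqrt{4M^2-t}}=\cosh\psi\;e_L+\sinh\psi\;e_x .
$$

Contracting with $e_L$ gives the value of $\cosh\psi$ in eq. (2). A further boost along $x$ with rapidity $\psi$ thus leads to the Breit frame, where the current is $(g_E,\,ig\sigma_y,\,-ig\sigma_x,\,0)$. Boosting back gives

$$
\mathsf J_x=g_E\sinh\psi+ig\sigma_y\cosh\psi,\qquad \mathsf J_y=-ig\sigma_x,\qquad \mathsf J\cdot e_L=g_E\cosh\psi+ig\sigma_y\sinh\psi .\tag{A.1}
$$

By the Ward identity, we may subtract $\Delta\,(\mathsf J\cdot k)/(k\cdot\Delta)$ from the current in the BH amplitude. The result is $\mathsf J_\perp+\mathsf J_zn$ with $n=(1,0,0,1)$. Contracting it with $\Delta$ and using $n\cdot\Delta=Q$ gives $\mathsf J_z=\delta\,\mathsf J\cdot e_L$. This proves eq. (3).

In the Breit frame, $k\propto(\cosh\psi,-\sinh\psi,0,1)$. A boost along $z$ brings the target to rest without rotating its spin. The photon direction is then proportional to $(-\sinh\psi,\,0,\,\sqrt{1+\tau}+\sqrt\tau\cosh\psi)$. The direction orthogonal to it in the $xz$ plane is described by

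$$
\omega=\frac{\sqrt{1+\tau}+\sqrt\tau\cosh\psi+i\sinh\psi}{\sqrt\tau+\sqrt{1+\tau}\cosh\psi}.\tag{A.2}
$$

We define $\rho_J=\mathrm{Re}(\omega J)$, $\rho_L=\mathrm{Re}(\omega L)$ and $\omega_2=\mathrm{Im}\,\omega>0$. Using $G_E-G_M=-(1+\tau)F_2$ and $g_E^2+g^2=(4M^2-t)(F_1^2+\tau F_2^2)$, we find

$$
\rho_J=\omega_2\sqrt{4M^2-t}\;G_\perp,\qquad \frac{\rho_L^2}{\delta^2}=\rho_J^2+g_E^2-\omega_2^2(4M^2-t)(F_1^2+\tau F_2^2).\tag{A.3}
$$

## B Lepton traces

In this appendix $\bar u$ and $v$ are the lepton spinors, and a hat denotes contraction with $\gamma^\mu$. After use of the Dirac equation, the two BH graphs give

$$
\mathcal M_{\rm BH}=-\frac{e^3}{t}\,\bar u\Big[\frac{(2\varepsilon\cdot l-\hat\varepsilon\hat k)\hat{\mathsf J}}{2l\cdot k}+\frac{\hat{\mathsf J}(\hat k\hat\varepsilon-2\varepsilon\cdot l')}{2l'\cdot k}\Big]v ,\tag{B.1}
$$

with $2l\cdot k=Q^2(1-w)/\kappa$ and $2l'\cdot k=Q^2(1+w)/\kappa$. The component $\mathsf J_z$ drops out of the terms containing $\hat k$. For the transverse components we use $\hat\varepsilon\hat{\mathsf J}_\perp=-\varepsilon_a\mathsf J_a+\epsilon_{ab}\varepsilon_a\mathsf J_b\gamma^1\gamma^2$, where $\epsilon_{xy}=1$.

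Let $V_i=\bar u\gamma^iv$ and $U=\bar u\,\hat n\gamma^1\gamma^2v$, and note that $\bar u\gamma^0v=0$. The full amplitude is

$$
\mathcal M=-\frac{2e^3}{Qt}\,\varepsilon_a\Big[\frac{V_i\Lambda_{ia}+U\epsilon_{ab}\mathsf J_b}{D}+V_iT_{ia}\Big],\qquad \Lambda_{ia}=\kappa u_a\mathsf J_i+w\,\delta_{iz}\mathsf J_a .\tag{B.2}
$$

Up to a conventional sign, $T_{ia}$ is thus $t/2Q$ times the Compton tensor without its factor $e^2$. For any lepton mass, the spin sums are

$$
\sum \bar V_iV_j=2Q^2(\delta_{ij}-v_iv_j),\qquad \sum\bar V_iU=2Q^2(u_y,-u_x,0)_i,\qquad \sum|U|^2=2Q^2D .\tag{B.3}
$$

The phase-space factor is $\beta/[1024\pi^4(s-M^2)^2]$. Averaging over $a$ gives the prefactor of eq. (6), multiplied by $\tfrac12\mathrm{tr}[(1+\boldsymbol\zeta\cdot\boldsymbol\sigma)W]$, where

$$
W=\frac{\mathcal B}{D^2}+\frac{T_{ia}^\dagger\Gamma_{ia}+\text{h.c.}}{D}+(\delta_{ij}-v_iv_j)T_{ia}^\dagger T_{ja},
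$$

$$
\begin{aligned}
\Gamma_{ba}&=\lambda u_a\mathsf J_b+\delta_{ab}\,\mathbf u\cdot\mathsf J-w^2u_b\mathsf J_a-\kappa u_au_b(\mathbf u\cdot\mathsf J+w\mathsf J_z),\\
\Gamma_{za}&=D(\kappa u_a\mathsf J_z+w\mathsf J_a)-\kappa wu_a\,\mathbf u\cdot\mathsf J .
\end{aligned}\tag{B.4}
$$

The functions $W_\pm$ are the diagonal entries of $W$, and $W_0$ is its upper right entry.

The BH term is

$$
\mathcal B=(\delta_{ij}-v_iv_j)\Lambda_{ia}^\dagger\Lambda_{ja}+D\,\mathsf J_a^\dagger\mathsf J_a-2\kappa\,(\epsilon_{ab}u_a\mathsf J_b)^\dagger(\epsilon_{cd}u_c\mathsf J_d).
$$

It contains only symmetrised products of the currents, which are multiples of the unit matrix. Inserting eq. (3) gives eq. (9).

For the interference we use $\Sigma^2=-1$ and $\Sigma\,\mathrm{diag}(J,\bar J)=\mathrm{diag}(\bar J,J)\Sigma$. We obtain

$$
T^\dagger_{ia}\Gamma_{ia}=\mathrm{diag}\big(c(f_+),\overline{c(f_-)}\big)+\mathrm{diag}\big(d(f_+),\overline{d(f_-)}\big)\Sigma,
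$$

with

$$
\begin{aligned}
c={}&u_x[(\lambda A+B)J+g(P-\lambda R)]+Du_x[AJ-gP+\kappa CL]-\kappa u_x^3AJ\\
&-\kappa u_xu_y^2[BJ-g(P+R)]+wD[CJ-gS]-\kappa wu_x^2[CJ+AL]-\kappa wu_y^2[BL-gS],\\[3pt]
d={}&u_y[g(A+\lambda B)+(\lambda P-R)\bar J]+Du_y[gB+R\bar J+\kappa S\bar L]-\kappa u_y^3gB\\
&-\kappa u_x^2u_y[gA+(P+R)\bar J]-\kappa wu_xu_y[gC+S\bar J+(P+R)\bar L].
\end{aligned}
$$

Regrouping with $D=\mu+u_x^2+u_y^2$ gives the interference terms of eqs. (7) and (8). The quadratic terms follow directly from eq. (5).

## C Ranks of the linear systems

By eq. (14), the elements of $K_4$ are

$$
A=-B=i\xi\bar J,\quad C=i\xi\bar L,\quad P=iP',\quad R=iR',\quad S=\xi\nu/g+iS',\tag{C.1}
$$

with real $\xi,P',R',S'$. On this subspace,

$$
\begin{aligned}
d_1&=i\bar J\,[(1-\lambda')g\xi+\lambda P'-R'],& d_2&=\kappa S\bar L+i\bar J\,(R'+\lambda g\xi),\\
d_3&=i\bar J\,(2g\xi+P'+R'),& d_4&=S\bar J+i\bar L\,(g\xi+P'+R').
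\end{aligned}\tag{C.2}
$$

*Fact (a).* Suppose that all $\mathrm{Im}(\bar\omega d_n)$ vanish. By eqs. (13) and (A.3), $\rho_J\neq0$. The equations for $d_3$ and $d_1$ then give $P'+R'=-2g\xi$ and $R'+\lambda g\xi=(\kappa\delta^4-\mu)g\xi$. The other two become

$$
\mathrm{Im}(\bar\omega S\bar J)=g\xi\rho_L,\qquad \mathrm{Im}(\bar\omega S\bar L)=-g\xi(\delta^4-\mu/\kappa)\rho_J .
$$

We multiply the first by $\rho_L$ and subtract $\rho_J$ times the second. The left-hand side becomes $\nu\,\mathrm{Re}S=g\xi\delta^2g_E^2$. With eq. (A.3), this yields

$$
g\xi\,\delta^2\omega_2^2(4M^2-t)\Big[\Big(1-\frac t{Q^2}\Big)\Big(1+\frac{2m^2}t\Big)G_\perp^2-F_1^2-\tau F_2^2\Big]=0 .
$$

Hence $\xi=0$. It follows that $P'=R'=0$ and $S'\rho_J=0$, so the element vanishes.

*Fact (b).* Let $f\in K$ with all $d_n=0$, and write $gA=\alpha_1\bar J$ and $gB=\alpha_2\bar J$. The equation $d_3=0$ gives $\alpha_2-\alpha_1=P+R$, so that $gc_3=(g^2-|J|^2)(P+R)$. By eq. (4), $\mathrm{Re}(P+R)=0$ and $\mathrm{Re}\,\alpha_1=\mathrm{Re}\,\alpha_2$.

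The real parts of $d_1/\bar J$ and of $gc_1$ now give

$$
(1+\lambda')\,\mathrm{Re}\,\alpha_1+\kappa\,\mathrm{Re}P=0,\qquad |J|^2(1+\lambda')\,\mathrm{Re}\,\alpha_1+g^2\kappa\,\mathrm{Re}P=0 .
$$

Therefore $x_1=x_2=0$.

If also $z_1=z_2$, then $f\in K_4$, and $d_3=d_4=0$ implies $S\bar J=ig\xi\bar L$. Multiplying by $J$ and taking the real part gives $|J|^2\,\mathrm{Re}S=g\xi\nu=g^2\,\mathrm{Re}S$. Thus $\xi=0$, and eq. (C.2) gives $f=0$. The condition $z_1=z_2$ holds automatically for $m>0$ and defines a hyperplane for $m=0$. This proves (b).

*The system for the real parts.* Let $f_{\rm I}$ conserve helicity, so that $X_{\rm I}=(A_{\rm I},P_{\rm I})$, $Y_{\rm I}=(P_{\rm I},A_{\rm I})$ and $Z_{\rm I}=0$. Let $(A,\dots,S)$ solve the homogeneous system. The two complex equations in (19) give

$$
(C,S)=\chi_1(A_{\rm I},-P_{\rm I}),\qquad (A-B,\,P+R)=\chi_2(A_{\rm I},-P_{\rm I}).
$$

The fourth real equation in (19), and the difference of the first two, give $(|A_{\rm I}|^2-|P_{\rm I}|^2)\,\mathrm{Im}\chi_{1,2}=0$. Both $\chi_1$ and $\chi_2$ are therefore real.

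Next, $\mathrm{Re}\,c_3=\chi_2\,\mathrm{Re}(A_{\rm I}J-gP_{\rm I})$, so $\chi_2=0$. Then $\mathrm{Re}(c_5-c_4)=\kappa\chi_1\,\mathrm{Re}(A_{\rm I}J-gP_{\rm I})$, so $\chi_1=0$. The forms $c_4$, $c_1$ and $c_2$ reduce to

$$
\mathrm{Re}(AL)=0,\qquad \mathrm{Re}[(1+\mu)AJ+gP]=0,\qquad \mathrm{Re}(\lambda AJ+gP)=0 .
$$

Since $\lambda<1+\mu$ and $\nu\ne0$, we obtain $A=0$ and $\mathrm{Re}P=0$. The first equation in (19) finally gives $\mathrm{Re}P_{\rm I}\,\mathrm{Im}P=0$. Under eq. (20), the solution vanishes.

## D Compton form factors

At leading twist, $T_{ab}$ is the sum of $\delta_{ab}$ times the vector matrix element and $i\epsilon_{ab}$ times the axial one [5]. We take the light-like direction along $k$ and evaluate both in the Breit frame. Up to signs that depend on conventions, this gives $B=A$, $R=-P$, $C=S=0$ and

$$
A=\frac{t}{2Q}\,\frac{2M(\mathcal H-\tau\mathcal E)-i\sqrt{-t}\,\tanh\psi\,(\mathcal H+\mathcal E)}{\sqrt{4M^2-t}},
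$$

$$
P=\frac{t}{2Q}\Big[-\tanh\psi\;\tilde{\mathcal H}+\frac{2iM\eta}{\sqrt{-t}}\,(\tilde{\mathcal H}-\tau\tilde{\mathcal E})\Big].
$$

The real parts of the CFFs are to be inserted for $f_{\rm R}$, and their imaginary parts for $f_{\rm I}$. These relations are invertible for $\psi>0$, so all four complex CFFs are determined.

With $t_0=-4M^2\eta^2/(1-\eta^2)$, the interference coefficient in eq. (12) is

$$
\mathrm{Re}(A_{\rm R}J+gP_{\rm R})=\frac{t}{2Q}\,\frac{\sqrt{1-\eta^2}\sqrt{t_0-t}}{\eta}\;\mathrm{Re}\big[F_1\mathcal H-\eta G_M\tilde{\mathcal H}+\tau F_2\mathcal E\big],
$$

which is the combination (1), with the normalisation of [8].
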